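\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\shF}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\overline{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\SBs}{\operatorname{SBs}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Compactified canonical models]{A short way to the compactified
canonical model of a normal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
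\subjclass{14C20, 14J17, 14J29}

\begin{abstract}
The homogeneous spectrum of the canonical ring of a proper normal surface need
not be proper. Schr\"oer compactified it by finitely many
non-$\QQ$-Gorenstein points, and showed that the result is a scheme if the
surface is numerically $\QQ$-factorial along part of the stable base locus.
We give a short proof over arbitrary fields. The affine charts are read off
from one ample divisor, and an elementary vanishing statement replaces the
contraction criteria of the original proof. The compactification is
constructed for arbitrary Weil divisors.
\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

A Weil divisor $D$ on a proper normal surface $X$ defines the ring
$R(D)=\bigoplus_{n\geq 0}H^0(nD)$ and the scheme $P(D)=\Proj R(D)$.
For $D=K_X$, these are the \emph{canonical ring} and the \emph{canonical
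model}. It has been known since Zariski \cite{Zariski 1962} that such rings need
not be finitely generated. When $P(D)$ is a surface, it may indeed fail to be
proper.

Schr\"oer \cite{Schroeer 2001} determined how much is lacking. If
$\dim P(D)=2$, then $P(D)$ is the complement of finitely many points in a proper
normal algebraic space $\P(D)$. The image of $D$ on this space is numerically
ample, and $P(D)$ is its $\QQ$-Cartier locus. Moreover, $\P(K_X)$ is a scheme if
$X$ is numerically $\QQ$-factorial with respect to a certain curve $\SBs'(K_X)$
in the stable base locus. These statements are Theorems 3.5 and 5.1 and
Propositions 3.7 and 3.8 of that paper. We reprove them below as Theorems
\ref{compactification} and \ref{scheme}, under the same hypotheses.

The original proof analyzes the rational map $X\dashrightarrow P(D)$, and then
shows, case by case, that the fixed curves are negative definite. It uses the
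Fujita--Zariski Theorem on removable base loci \cite{Fujita 1983}. It also takes
a finiteness theorem and two contraction criteria from \cite{Schroeer 2000},
where the second criterion rests on Fujita's vanishing theorem and a comparison
of Picard schemes. We need none of these results.

Instead, we start from the nef part of $D$ and contract all curves orthogonal to
it. Two observations do the rest. First, the zero set of every section of the nef
part supports a divisor that is semiample for a trivial reason. This identifies
each affine chart of $P(D)$ with an open subset of the contraction. Second, for
$D=K_X$ every curve in $X$ that gets contracted has $H^1(\O)=0$, with any scheme
structure. It follows that the troublesome points at infinity lie in $P(B)$, for
a divisor $B$ numerically proportional to the nef part. As in
\cite{Schroeer 2001}, the algebraic space comes from Artin's contraction theorem.
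Apart from this we use only the basic theory of curves and surfaces.

Several ingredients are borrowed. The use of Zariski decompositions and
contractions on normal complex surfaces is due to Sakai \cite{Sakai 1984},
\cite{Sakai 1987}. He also related finite generation of the canonical ring to the
$\QQ$-Gorenstein property, and Moriyama \cite{Moriyama 2026} extended this to
positive characteristic. Our construction of the nef part is Bauer's
\cite{Bauer 2009}. Lifting sections from a thickened negative definite curve goes
back to Artin \cite{Artin 1962}. The ample divisor of Lemma \ref{ample} and the
passage to a numerically equivalent divisor both occur in \cite{Schroeer 2000},
in the proofs of Theorems 3.4 and 5.1. The vanishing statement is a variant of
the local vanishing theorem for surfaces, compare \cite{Sakai 1984}. We prove it
by removing one curve at a time, in the manner of Laufer \cite{Laufer 1972}.

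There are three sections. The first treats nef and big divisors on regular
surfaces, the second constructs $\P(D)$, and the third deals with the canonical
class.

%===========================================================
\section{Nef and big divisors}

We work over an arbitrary field $k$. Surfaces are integral, separated and of
finite type. Every proper normal surface $X$ has a resolution $\pi:Y\ra X$ with
$Y$ regular and projective \cite{Lipman 1978}. We use Mumford's rational pullback
and intersection numbers \cite{Mumford 1961}. Recall that $\pi^*$ preserves
effectivity, so that $\pi_*\O_Y(\lfloor\pi^*G\rfloor)=\O_X(G)$ for Weil divisors
$G$. Distinct integral curves have intersection number $\geq 0$, with equality
exactly when they are disjoint. A Weil divisor is \emph{numerically ample} if it
has positive square and is positive on all curves. We write $\Bs(G)$ for the
intersection of the members of $|G|$, and $\SBs(G)=\bigcap_{n>0}\Bs(nG)$.

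Two standard observations will be used repeatedly.
\begin{itemize}
\item[(A)] If an effective divisor has intersection number zero with every
component of a connected curve, then it contains the curve or is disjoint from
it. Indeed, it misses each component that it does not contain, and hence does not
contain the adjacent ones.
\item[(B)] Let $u:V\ra V_1$ and $v:V\ra V_2$ be proper birational morphisms of
normal surfaces, which may be algebraic spaces. If $v$ contracts every curve
contracted by $u$, then $v$ factors over $u$. Indeed, the image of $V$ in
$V_1\times V_2$ is finite and birational over $V_1$, hence isomorphic to it.
\end{itemize}

For the rest of this section, $Y$ is a regular projective surface and $L$ is a
nef and big divisor on it. Equivalently, $L$ is nef and $L^2>0$. Let $E\subset Y$
be the union of the integral curves $\Gamma$ with $L\cdot\Gamma=0$.

\begin{lemma}
\label{ample}
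There is an effective divisor $W$ with support $E$ such that $aL-W$ is ample for
all $a\gg0$. The curve $E$ is negative definite and contains $\SBs(L)$.
\end{lemma}

\proof
By Kodaira's Lemma, $bL\sim A+F$ with $b>0$, $A$ ample and $F$ effective. If
$L\cdot\Gamma=0$, then $F\cdot\Gamma<0$, so $E\subset\Supp F$. Write $F=W+F'$,
where $W$ is the part supported on $E$. For $a\geq b$, the divisor
$$
aL-W\sim(a-b)L+A+F'
$$
is positive on every integral curve not contained in $F'$. For $a\gg0$, it is also
positive on the components of $F'$, because $L$ is, and its square $a^2L^2+W^2$
is positive. So it is ample by Nakai's criterion. This gives $\SBs(L)\subset E$.
Negative definiteness follows from the Hodge Index Theorem.
\qed

\medskip
Artin's theorem (\cite{Artin 1970}, Corollary 6.12) asserts that a negative
definite curve on $Y$ can be contracted in the category of algebraic spaces. Thus
we have a birational morphism $g:Y\ra Z$ onto a proper normal algebraic space,
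which maps the connected components of $E$ to distinct points and is an open
embedding on $Y-E$. Note that $Z$ depends only on $E$. Since $L$ is numerically
trivial on $E$, we have $g^*g_*L=L$. In particular, $g_*L$ is numerically ample.

\begin{proposition}
\label{embedding}
The scheme $P(L)$ is an open subspace of $Z$ with finite complement, and its
preimage in $Y$ is $Y-\SBs(L)$.
\end{proposition}

\proof
Take a nonzero section $s\in H^0(nL)$ with $n>0$. Let $C$ be its divisor and
$Y_s=Y-\Supp C$. By (A), we can write $W=W'+W''$, where $W'$ is supported on $C$
and $W''$ is disjoint from $C$. For $m\gg0$, the divisor
$$
H=mC-W'
$$
is effective with the same support as $C$, and $H-W''\sim mnL-W$ is ample. Hence
$\SBs(H)\subset\Supp C\cap\Supp W''=\emptyset$, so $H$ is semiample. It is zero on
the components of $W''$, and every other integral curve has
$H\cdot\Gamma\geq(H-W'')\cdot\Gamma>0$. Therefore $H$ defines a birational morphism
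onto a normal projective surface that contracts exactly $\Supp W''=E\cap Y_s$.
The set $Y_s=Y-\Supp H$ is the preimage of an affine open subset. Consequently
$$
Y_s\lra\Spec H^0(Y_s,\O_Y)=\Spec R(L)_{(s)}
$$
is a proper birational morphism onto a normal surface, contracting exactly
$E\cap Y_s$.

The $Y_s$ cover $U=Y-\SBs(L)$, and they are the preimages of the standard charts
under the canonical morphism $U\ra P(L)$. So this morphism is proper and
birational, $P(L)$ is a normal surface, and the contracted curve is $E\cap U$. As
each $Y_s$ is a union of fibers of $g$, the set $g(U)$ is open with preimage $U$.
Now (B) gives $P(L)\simeq g(U)$. The complement lies in the finite set $g(E)$.
\qed

\medskip
It remains to decide which points of $g(E)$ belong to $P(L)$.

\begin{proposition}
\label{criterion}
Let $E_0$ be a connected component of $E$, and $z=g(E_0)$. The following are
equivalent:
\begin{itemize}
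\item[(i)] The point $z$ lies in $P(L)$.
\item[(ii)] The divisor $g_*L$ is $\QQ$-Cartier at $z$.
\item[(iii)] For some $n>0$, the sheaf $\O_Y(nL)$ is trivial on $jE_0$ for all
$j>0$.
\end{itemize}
\end{proposition}

\proof
If (i) holds, some member of some $|nL|$ misses $E_0$. Its image misses $z$, which
gives (ii). If $ng_*L$ is Cartier at $z$, then near $E_0$ the sheaf $\O_Y(nL)$ is
the pullback of an invertible sheaf. This gives (iii), because $jE_0\ra Z$ factors
over a local Artin scheme.

Assume (iii), and choose a multiple $a$ of $n$ with $aL-W$ ample. By Serre
vanishing, $H^1(m(aL-W))=0$ for some $m>0$. So the restriction map
$$
H^0(Y,\O_Y(maL))\lra H^0(mW,\O_{mW}(maL))
$$
is surjective. The target contains a section that vanishes nowhere on $E_0$.
Lifting it, we see that $E_0$ is disjoint from $\SBs(L)$, whence (i).
\qed

%===========================================================
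\section{Compactification}
\label{section compactification}

Now let $X$ be a proper normal surface, and $D$ a Weil divisor with
$\dim P(D)=2$. To reach the situation of the previous section we use the Zariski
decomposition. We include the few lines needed to construct it.

\begin{lemma}
\label{Zariski}
There is a decomposition $D=\Delta+N$ into $\QQ$-divisors, with $\Delta$ nef and
$N$ effective, such that $\Delta$ is zero on every component of $N$, and every
member of $|nD|$, $n>0$, is $\geq nN$.
\end{lemma}

\proof
Let $\Sigma$ be the set of effective $\QQ$-divisors $N$ with $D-N$ nef. It contains
$\frac1nG$ for all $G\in|nD|$, so it is nonempty. It is also stable under
coefficientwise minima. Indeed, given $N_1,N_2\in\Sigma$ and an integral curve
$\Gamma$, we may assume that the minimum agrees with $N_1$ along $\Gamma$, and then
$(D-\min(N_1,N_2))\cdot\Gamma\geq(D-N_1)\cdot\Gamma\geq0$.

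Fix $N_0\in\Sigma$. For $0\leq N\leq N_0$, nefness of $D-N$ needs to be tested only
on the components of $N_0$. So the $N\in\Sigma$ with $N\leq N_0$ are the rational
points of a rational polytope. Choose one with minimal sum of coefficients. By
stability under minima, this $N$ is the smallest element of $\Sigma$. Put
$\Delta=D-N$. If a component $\Gamma$ of $N$ had $\Delta\cdot\Gamma>0$, then
$N-\epsilon\Gamma$ would lie in $\Sigma$ for small rational $\epsilon>0$.
\qed

\medskip
Choose a resolution $\pi:Y\ra X$ and an integer $l>0$ such that $L=\pi^*(l\Delta)$
is integral. By the lemma, $R(L)=R(l\Delta)=R(lD)$, and therefore $P(L)=P(D)$. The
divisor $L$ is nef. It is also big, because $\dim P(L)=2$ forces the function field
of $P(L)$ to have transcendence degree two. We keep the notation $E$ and
$g:Y\ra Z$ for this $L$, and put $\P(D)=Z$.

\begin{theorem}
\label{compactification}
The proper normal algebraic space $\P(D)$ contains $P(D)$ as a dense open
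subscheme with finite complement, and is determined by this property. There is a
birational morphism $f:X\ra\P(D)$ such that $f_*D$ is numerically ample and $P(D)$
is the $\QQ$-Cartier locus of $f_*D$.
\end{theorem}

\proof
The open embedding is Proposition \ref{embedding}. Given two such
compactifications, the closure of the diagonal of $P(D)$ in their product is finite
and birational over both, which proves uniqueness.

The curves contracted by $\pi$ lie in $E$, so (B) gives a factorization
$g=f\circ\pi$. The morphism $f$ contracts exactly the curves on which $\Delta$ is
zero. These include the components of $N$, so $lf_*D=g_*L$. This divisor is
numerically ample. It is Cartier on $Z-g(E)\subset P(D)$, and Proposition
\ref{criterion} takes care of the points of $g(E)$.
\qed

\medskip
Each fiber of $f$ is a point or a connected curve. The contracted curves form a
negative definite configuration, since their pullbacks are supported on $E$.

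We next locate the fibers over the boundary. Following \cite{Schroeer 2001}, fix
$n>0$ with $\Bs(nD)=\SBs(D)$, and write $nD=M_n+F_n$, where $F_n$ is the fixed part.
Then $\SBs'(D)$ is defined as the union of those connected components $C$ of $F_n$
with $M_n\cdot C>0$. Any choice of $n$ will do in what follows.

\begin{proposition}
\label{boundary}
If $z\in\P(D)-P(D)$ and $C=f^{-1}(z)$ is a curve, then $C\subset\SBs'(D)$.
\end{proposition}

\proof
We have $\pi^{-1}(C)\subset\SBs(L)$ by Proposition \ref{embedding}. Hence $C$ lies
in the support of every effective $\QQ$-divisor that is $\QQ$-linearly equivalent
to a positive multiple of $\Delta$. By Lemma \ref{Zariski}, this implies
$C\subset\SBs(D)$. On the other hand, $\SBs(D)\subset\pi(E)$, because
$\SBs(L)\subset E$ and $\Supp N\subset\pi(E)$. So $C$, being a connected component
of $\pi(E)$, is a connected component of $F_n$.

The system $|M_n|$ has no fixed curve, so $M_n$ is nef. Suppose $M_n\cdot C=0$. By
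(A), some $M\in|M_n|$ is disjoint from $C$. Then $G=M+F_n-nN\sim n\Delta$ is
effective, and $G=G_0+G_1$ with $G_0$ supported on $C$ and $G_1$ disjoint from $C$.
Now $G_0^2=n\Delta\cdot G_0=0$ gives $G_0=0$, contradicting $C\subset\Supp G$.
\qed

%===========================================================
\section{The canonical model}

We keep the notation of Section \ref{section compactification} and specialize to
$D=K_X=\Delta+N$. Let $C\subset X$ be the union of all curves contracted by $f$. It
is negative definite, it contains $\Supp N$, and $\Delta$ is zero on its components
$C_i$. The following lemma will be applied once to the zero divisor and once to
$\Delta$.

\begin{lemma}
\label{negativity}
Let $\Lambda$ be a $\QQ$-divisor with $\Lambda\cdot C_i=0$ for all $i$. Let
$G\geq\lfloor\Lambda\rfloor$ be a Weil divisor with $G-\Lambda$ supported on $C$.
Then $H^0(\O_X(G)/\O_X(\lfloor\Lambda\rfloor))=0$.
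\end{lemma}

\proof
We induct on the sum of the coefficients of $G-\lfloor\Lambda\rfloor$, and may
assume that it is positive. Write $G-\Lambda=Q-Q'$, with $Q$ and $Q'$ effective and
without common components. Then $Q\neq0$ and $G\cdot Q=Q^2-Q\cdot Q'<0$. So some
component $C_i$ of $Q$ has $G\cdot C_i<0$. We still have
$G-C_i\geq\lfloor\Lambda\rfloor$, so by induction it suffices to show that
$\O_X(G)/\O_X(G-C_i)$ has no nonzero sections.

Let $\Gamma\subset Y$ be the strict transform of $C_i$, and
$\tilde G=\lfloor\pi^*G\rfloor$. The direct images of $\O_Y(\tilde G)$ and
$\O_Y(\tilde G-\Gamma)$ are $\O_X(G)$ and $\O_X(G-C_i)$. Hence our quotient embeds
into $\pi_*\O_\Gamma(\tilde G)$. As $\pi^*G-\tilde G$ is effective and exceptional,
$\tilde G\cdot\Gamma\leq G\cdot C_i<0$. So $\O_\Gamma(\tilde G)$ has no nonzero
sections.
\qed

\begin{proposition}
\label{vanishing}
Let $T\subset X$ be a closed subscheme whose support is a fiber of $f$. Then
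$H^1(T,\O_T)=0$, and every numerically trivial invertible sheaf on $T$ is trivial.
\end{proposition}

\proof
We may assume $\dim T=1$. Removing the embedded points of $T$ does not change
$H^1$, and leaves an effective Weil divisor $V$ supported on $C$. Put
$A=\lceil N\rceil$, so that $K_X-A=\lfloor\Delta\rfloor$. With
$\shF=\O_X(A)/\O_X(-V)$, we have an exact sequence
$$
H^0(\O_X(A)/\O_X)\lra H^1(\O_V)\lra H^1(\shF).
$$
The left term vanishes by Lemma \ref{negativity} with $\Lambda=0$. Reflexive sheaves
on a normal surface are Cohen--Macaulay, so $\mathcal{E}xt^1(\O_X(A),\omega_X)=0$.
Dualizing the presentation of $\shF$ therefore gives
$\mathcal{E}xt^1(\shF,\omega_X)=\O_X(K_X+V)/\O_X(K_X-A)$. Since $\shF$ is a torsion
sheaf, Serre duality yields
$$
H^1(\shF)^\vee=\Ext^1(\shF,\omega_X)
=H^0\bigl(\O_X(K_X+V)/\O_X(\lfloor\Delta\rfloor)\bigr).
$$
This vanishes by Lemma \ref{negativity} with $\Lambda=\Delta$. Thus $H^1(\O_T)=0$.

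For a proper curve $T$ over $k$, the group scheme $\Pic^0_{T/k}$ has tangent space
$H^1(\O_T)$, and contains the classes of all invertible sheaves having degree zero
on each component (\cite{BLR 1990}, Sections 8.4 and 9.2). In our case this group
scheme is trivial, and the second assertion follows.
\qed

\medskip
One calls $X$ \emph{numerically $\QQ$-factorial} with respect to $S\subset X$ if
every Weil divisor has the numerical class of a $\QQ$-divisor that is
$\QQ$-Cartier near $S$.

\begin{theorem}
\label{scheme}
Suppose that $\dim P(K_X)=2$, and that $X$ is numerically $\QQ$-factorial with
respect to $S=\SBs'(K_X)$. Then $\P(K_X)$ is a proper scheme. Its canonical class is
numerically ample, and its $\QQ$-Gorenstein locus is $P(K_X)$.
\end{theorem}

\proof
Choose a Weil divisor $B$ that is Cartier near $S$ and numerically equivalent to a
positive multiple of $\Delta$, such that $L'=\pi^*B$ is integral. Then $L'$ is nef
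and big, and is zero on the same curves as $L$. So Proposition \ref{embedding}
provides a second open subscheme $P(L')$ of the same space $Z=\P(K_X)$.

Let $z\in Z-P(K_X)$. If $f^{-1}(z)$ is a point, then $f$ is an isomorphism over a
neighborhood of $z$, by Zariski's Main Theorem. Otherwise $f^{-1}(z)\subset S$, by
Proposition \ref{boundary}. Put $E_0=g^{-1}(z)$. According to Proposition
\ref{vanishing}, the sheaf $\O_X(B)$ is trivial on the schematic image of each
$jE_0$. Hence $\O_Y(L')$ is trivial on each $jE_0$, and Proposition \ref{criterion}
gives $z\in P(L')$. So every point of $Z$ has an open neighborhood that is a scheme.

The remaining assertions follow from Theorem \ref{compactification}, because
$f_*K_X=K_Z$.
\qed

\begin{remark}
If $X$ is numerically $\QQ$-factorial with respect to all of $X$, we may take $B$ to
be Cartier everywhere. The argument with Proposition \ref{vanishing} then applies to
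every $z\in g(E)$. So $L'$ is semiample, and $\P(K_X)=P(L')$ is projective.
\end{remark}

\begin{remark}
The proof in \cite{Schroeer 2001} uses only the surjectivity of
$H^1(\O_X)\ra H^1(\O_V)$. Via \cite{Schroeer 2000}, Lemma 4.3, this is transferred
from tangent spaces to Picard groups, a step that needs care when $\Pic^0_{X/k}$ is
nonreduced. Proposition \ref{vanishing} shows that the target is zero, so the Picard
scheme of $X$ plays no role, in any characteristic.
\end{remark}

%===========================================================
\end{document}
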